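\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\scal}{\mathrm{scal}}

\begin{document}

\begin{center}
{\huge\bf Curvature integrals of submanifolds\\[2mm] of codimension two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{quote}
{\bf Abstract:} Shiohama and Xu asked whether a closed $n$-manifold immersed into $\R^{2n-1}$ is a sphere if its curvature is nearly constant in the $L^{n/2}$ sense. We show that the answer is negative for all $n\ge3$, already in codimension two, and for $n\ge5$ even among simply connected manifolds. Our main result determines, up to a universal factor, the infimum of $\int|R|^{3/2}$ over the immersions of any closed orientable $3$-manifold into $\R^5$: it is the simplicial volume.
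\end{quote}

\tableofcontents

\section{Introduction}

Let $M$ be a closed, connected manifold of dimension $n\ge3$. A smooth immersion $f:M\to\R^N$ induces a metric on $M$, with curvature tensor $R$ and scalar curvature $\scal$. We study the scale-invariant integrals
\begin{equation}
I(f)=\int_M|R|^{n/2}\,d\vol,\qquad
I^\circ(f)=\int_M\Big|R-\frac{\scal}{n(n-1)}R_1\Big|^{n/2}d\vol ,
\end{equation}
where $R_1$ is the tensor of constant curvature $1$. The second integrand involves an orthogonal projection of $R$, so $I^\circ(f)\le I(f)$.

For hypersurfaces these integrals control the topology. Shiohama and Xu \cite{SX97} bounded the Betti numbers $b_1,\dots,b_{n-1}$ by a multiple of $I^\circ(f)$, and showed that $M$ is homeomorphic to $S^n$ if $I^\circ(f)$ is small. They raised the following problem, see also \cite{OV18}.

\begin{quote}
\emph{Is there $\ve(n)>0$ such that every closed $n$-manifold with an immersion $f$ into $\R^{2n-1}$ satisfying $I^\circ(f)<\ve(n)$ is homeomorphic to $S^n$?}
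\end{quote}

The dimension $2n-1$ is the largest one in which the classical obstructions of Tompkins and Chern--Kuiper rule out closed flat submanifolds. Vlachos \cite{Vla13} and Onti and Vlachos \cite{OV18} obtained bounds for Betti numbers in higher codimension, under additional pinching conditions that involve the second fundamental form.

Taken literally, the problem has an elementary counterexample, which we have not seen pointed out: the product $S^1(\ve)\times S^{n-1}\subset\R^{n+2}$ has $I=O(\ve)$. One might hope to save the statement by excluding such circle factors, say by a hypothesis on homology or on the fundamental group. Our results show that this does not help. In dimension three, the requirement that the metric be induced from $\R^5$ changes the infimum of $I$ by at most a constant factor.

For a closed orientable $3$-manifold $M$ let $V(M)$ be the total volume of the hyperbolic pieces in its geometric decomposition. This is a fixed multiple of the simplicial volume, and it vanishes exactly for graph manifolds.

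\begin{theorem}[Curvature bound]\label{main}
There is a constant $C<\infty$ such that every closed, connected, orientable $3$-manifold $M$ satisfies
$$
12^{3/4}\,V(M)\ \le\ \inf\{I(f)\mid f:M\to\R^5\text{ an immersion}\}\ \le\ C\,V(M).
$$
\end{theorem}

The lower bound holds for all Riemannian metrics and is a known consequence of Perelman's work. The upper bound is the new part. It fails in $\R^4$, even for $S^3$. Indeed, the shape operator of a hypersurface in $\R^4$ satisfies $|\det A|\le|R|^{3/2}$, and $\int|\det A|$ is bounded below by the Chern--Lashof inequality \cite{CL57}.

We say that $M$ \emph{collapses in} $\R^N$ if there are immersions $f_\ve:M\to\R^N$ whose curvature tensors are uniformly bounded and whose volumes tend to zero. Then $I(f_\ve)\to0$. Graph manifolds are the basic examples of intrinsic collapse with bounded curvature, see Cheeger and Gromov \cite{CG86}. The main step towards Theorem \ref{main} realizes this collapse in codimension two.

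\begin{theorem}\label{graph}
A closed orientable $3$-manifold collapses in $\R^5$ if and only if it is a graph manifold.
\end{theorem}

\begin{theorem}\label{product}
Let $X$ be a closed orientable graph manifold, let $n\ge4$, and let $N$ be a closed orientable hypersurface immersed into $\R^{n-2}$. Then $X\times N$ collapses in $\R^{n+2}$.
\end{theorem}

\begin{corollary}\label{cor}
For every $n\ge3$ there are closed $n$-manifolds, not homeomorphic to $S^n$, that have immersions into $\R^{n+2}\subseteq\R^{2n-1}$ with arbitrarily small $I$ and $I^\circ$. They can be chosen to be
\begin{itemize}
\item[{\rm(a)}] integral homology spheres, if $n=3$,
\item[{\rm(b)}] simply connected, if $n\ge5$,
\item[{\rm(c)}] of any given finitely presented fundamental group, if $n\ge7$.
\end{itemize}
\end{corollary}

For (a) take the Poincar\'e sphere. For $n\ge4$, and in particular for (b), take $S^3\times S^{n-3}$. For (c) take $S^3\times N$, where $N$ bounds a regular neighborhood of a finite $2$-complex in $\R^{n-2}$. We do not know whether there are simply connected counterexamples of dimension four.

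Here is an outline of the proofs. A thin circle bundle around a surface in $\R^5$ has unbounded curvature in general, because the curvature of the small circles is multiplied by that of the surface. We avoid this by keeping the surface in a subspace $\R^3$, and by turning the plane of the circles only over a disk where the surface is flat (Sections \ref{s2} and \ref{s3}). This leaves two obstructions modulo $2$, one for the surface and one for the Euler number. In Section \ref{s4} we remove both, by letting some of the circles be traversed twice and by modifying the decomposition of the manifold. Section \ref{s5} assembles the pieces. In Section \ref{s6} we immerse the thick parts of the hyperbolic pieces with universal bounds, and Section \ref{s7} completes the proof of Theorem \ref{main}.

\medskip
{\bf Notation.} We write $S^1=\R/2\pi\Z$ and $\R^5=\R\times\C\times\C$, with coordinates $(t,z,w)$. The restriction of $t$ to an immersed manifold is called its height, and $\nabla^2t$ is the Hessian of the height in the induced metric. We use $|R|^2=\sum R_{ijkl}^2$. A \emph{graph manifold} is a compact orientable $3$-manifold that can be cut along disjoint tori into products $F\times S^1$, where $F$ is a compact, connected, orientable surface with $\partial F\ne\emptyset$. The tori need not be incompressible. This class contains the orientable Seifert manifolds and is closed under connected sums \cite{Wal67}. A constant is \emph{universal} if it does not depend on the manifold or on $\ve$.

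\section{Surfaces with prescribed cylindrical ends}\label{s2}

Let $F$ be a compact, connected, oriented surface with boundary circles $C_1,\dots,C_r$, $r\ge1$. Near each $C_j$ we fix collar coordinates $(t,\alpha)\in(-1,0]\times S^1$, where $\alpha$ follows the boundary orientation. Let $D$ be a closed disk in the interior of $F$.

We use the relative form of Hirsch's theorem \cite{Hir59}. If $\phi$ is an immersion into $\R^3$ defined near a closed set $K\subset F$, and if $d\phi$ extends to a fiberwise injective map $TF\to\R^3$, then some immersion of $F$ agrees with $\phi$ near $K$.

\begin{lemma}\label{surface}
Let $p_1,\dots,p_r$ be positive integers, an even number of which are even. Then there is an immersion $\phi:F\to\R\times\C$ such that $\phi(t,\alpha)=(t,e^{ip_j\alpha})$ near $C_j$, and such that $\phi$ embeds a neighborhood of $D$ into a plane parallel to the $t$-axis.
\end{lemma}

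\begin{proof}
Fix an oriented trivialization of $TF$. Up to homotopy it identifies fiberwise injective maps $TF\to\R^3$ with maps $F\to SO(3)$. Let $w_j$ be the winding number of the frame $(\partial_t,\partial_\alpha)$ along $C_j$. By the Poincar\'e--Hopf theorem, $\sum w_j\equiv\chi(F)\equiv r\pmod2$.

The prescribed differential along $C_j$ represents $p_j+w_j$ in $\pi_1(SO(3))=\Z/2$. A map $\partial F\to SO(3)$ extends to $F$ if the sum of its classes vanishes. In our case this sum is $\sum(p_j+1)\equiv0$. Since $D$ is contractible and $SO(3)$ is connected, the extension can be deformed so that near $D$ it is the differential of the required planar embedding. Now apply Hirsch's theorem.
\end{proof}

\section{Thin circle bundles and necks}\label{s3}

Let $F$ and $D$ be as above, and let $\beta$ be an angular coordinate near $\partial D$. For $k\in\Z$ the \emph{block} $P(F,k)$ is obtained from $D\times S^1$ and $\overline{F\setminus D}\times S^1$ by identifying $(x,\vt)$ in the first with $(x,\vt+k\beta(x))$ in the second, for $x\in\partial D$. Its boundary tori carry coordinates $(\alpha,\vt)$. Thus $P(F,k)$ is the circle bundle over $F$, trivialized over $\partial F$, whose relative Euler number is $k$ (with a suitable sign convention).

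\begin{proposition}\label{block}
Let $p_1,\dots,p_r$ be as in Lemma \ref{surface}, and let $m$ be a positive integer such that $mk$ is even. For small $\ve>0$ there are immersions $f_\ve:P(F,k)\to\R^5$ with
\begin{equation}\label{collar}
f_\ve(t,\alpha,\vt)=(t,\,e^{ip_j\alpha},\,\ve e^{im\vt})\quad\text{near }C_j\times S^1,
\end{equation}
such that $|R|$, $|t|$, $|\nabla^2t|$ and $\vol/\ve$ are bounded independently of $\ve$.
\end{proposition}

\begin{proof}
Let $\phi$ be given by Lemma \ref{surface}. Over $F\setminus D$ we set $f_\ve(x,\vt)=(\phi(x),\ve e^{im\vt})$. The induced metric is a Riemannian product, so the bounds hold there.

Along $D$ the normal space of $\phi$ in $\R^5$ is a fixed $3$-space $W$. It contains the $w$-plane and is orthogonal to the $t$-axis. Near $\partial D$ consider the orthonormal pair
$$E_1=e^{imk\beta},\qquad E_2=ie^{imk\beta}$$
in the $w$-plane. Since $mk$ is even, it defines a contractible loop in the space $SO(3)$ of orthonormal pairs in $W$. We extend it smoothly to $D$ and define on $D\times S^1$
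$$
f_\ve=\phi+\ve v,\qquad v(x,\vt)=\cos(m\vt)E_1(x)+\sin(m\vt)E_2(x).
$$
The two definitions of $f_\ve$ fit together smoothly.

Let $x_1,x_2$ be Euclidean coordinates on $\phi(D)$. We have $|\partial_\vt v|=m$, and
$$\langle\partial_\vt v,\partial_iv\rangle=m\langle\partial_iE_1,E_2\rangle=:a_i(x)$$
does not depend on $\vt$. In the local coordinates $(x_1,x_2,s)$, $s=\ve\vt$, the induced metric is therefore
$$
|dx|^2+m^2ds^2+2\ve\sum_i a_i(x)\,dx_i\,ds+\ve^2\sum_{i,j}\langle\partial_iv,\partial_jv\rangle(x,s/\ve)\,dx_i\,dx_j .
$$
For small $\ve$ these coefficients are uniformly positive definite and uniformly bounded in $C^2$. So $f_\ve$ is an immersion with bounded curvature and volume $O(\ve)$. Since $W$ is orthogonal to the $t$-axis, the height is an affine function of $x$ on $D\times S^1$. Hence its Hessian is bounded too.
\end{proof}

The next lemma provides the pieces that join the blocks. For $\ve<e^{-1}$ put $T=1+\log(1/\ve)$. Choose a nondecreasing function $\lambda:[0,T]\to[0,T-1]$ that equals $0$ near $0$ and $T-1$ near $T$, satisfies $\lambda(t)\ge t-1$, and has universal bounds on $\lambda'$ and $\lambda''$. For positive integers $p,q$ we define the following immersions of $[0,T]\times S^1\times S^1$:
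\begin{align}
&\big(t,\ e^{-\lambda(t)}e^{ip\alpha},\ \ve e^{\lambda(t)}e^{iq\vt}\big),\label{neck}\\
&\big(t,\ e^{ip\alpha},\ e^{-\lambda(t)}e^{iq\vt}\big).\label{cusp}
\end{align}

\begin{lemma}\label{necks}
For {\rm(\ref{neck})} and {\rm(\ref{cusp})} there are universal bounds on $|R|$ and $|\nabla^2t|$. With a universal $C$, the volume of {\rm(\ref{neck})} is at most $Cpq\,\ve T$, and the volume of {\rm(\ref{cusp})} is at most $Cpq$.
\end{lemma}

\begin{proof}
Let $a(t),b(t)\le1$ be the two radii. The induced metric is
$$(1+a'^2+b'^2)\,dt^2+p^2a^2d\alpha^2+q^2b^2d\vt^2 .$$
Let a dot denote differentiation with respect to the arclength of the $t$-curves. The curvature operator has the eigenvalues $-\ddot a/a$, $-\ddot b/b$ and $-\dot a\dot b/(ab)$. The Hessian of $t$ has the eigenvalues $\ddot t$, $\dot t\dot a/a$ and $\dot t\dot b/b$. All of these are bounded, because the first two derivatives of $\log a$ and $\log b$ are. The volume estimates follow from $ab=\ve$ in the first case and $ab\le e^{1-t}$ in the second.
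\end{proof}

\section{Plumbing with a parity condition}\label{s4}

Let $M$ be a closed oriented $3$-manifold. Let $Y\subset M$ be a compact $3$-dimensional submanifold bounded by tori, such that $\overline{M\setminus Y}$ is a graph manifold. We allow $Y=\emptyset$. On every torus of $\partial Y$ we fix coordinates $(\alpha,\vt)$ inducing the boundary orientation.

We will decompose $\overline{M\setminus Y}$ into blocks. By a \emph{node} we mean a block or a torus of $\partial Y$. All gluings between nodes will be given by the \emph{flip} $(\alpha,\vt)\mapsto(\vt,\alpha)$. The nodes and gluings form the vertices and edges of a graph, and we count neighbors with the multiplicity of the edges. The first and last steps of the next proof are standard operations of plumbing calculus \cite{Neu81}. The middle step is the usual construction of a characteristic vector.

\begin{proposition}\label{plumb}
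There is a decomposition into blocks $P(F_v,k_v)$, glued to each other and to $\partial Y$ by flips, and there are labels $x_v\in\Z/2$ on the nodes, with the following properties.
\begin{itemize}
\item[{\rm(i)}] The nodes fall into two classes $V_-$ and $V_+$, and every edge joins $V_-$ to $V_+$.
\item[{\rm(ii)}] The tori of $\partial Y$ belong to $V_-$ and have label $0$. No block is adjacent to more than one of them.
\item[{\rm(iii)}] Every block has an even number of neighbors with label $1$.
\item[{\rm(iv)}] If a block $v$ has label $0$, then $k_v$ is even.
\end{itemize}
\end{proposition}

\begin{proof}
Cut $\overline{M\setminus Y}$ into products $P(F,0)$, oriented as subsets of $M$. Up to isotopy each gluing, including those along $\partial Y$, is given in the coordinates $(\alpha,\vt)$ by a matrix $G\in GL_2(\Z)$ with $\det G=-1$.

Let $J$ be the matrix of the flip. A block over an annulus is a product $T^2\times[0,1]$. The coordinates on its two boundary tori are related by a matrix $U_k$, and every integer $k$ occurs, where
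$$
U_k=\begin{pmatrix}-1&0\\k&1\end{pmatrix},\qquad
W_k:=JU_k=\begin{pmatrix}k&1\\-1&0\end{pmatrix}.
$$
A chain of $l$ such blocks, joined to each other and to the two given pieces by flips, produces the gluing $W_{k_l}\cdots W_{k_1}J$. We have
$$
W_0^4=1,\qquad W_kW_0^3=\begin{pmatrix}1&-k\\0&1\end{pmatrix},\qquad W_{-1}^3=1 .
$$
By the first two identities the $W_k$ generate $SL_2(\Z)$ as a semigroup. By the third we can write $GJ$ as a product of an odd number $l\ge3$ of them. We replace every gluing by such a chain, and we put the original products and the tori of $\partial Y$ into $V_-$. This gives (i) and the assertions of (ii) that do not involve labels.

Next let $Q$ be the symmetric matrix over $\Z/2$, indexed by the blocks, with $Q_{vv}=k_v$ and with $Q_{uv}$ equal to the number of edges between $u$ and $v$ for $u\ne v$. If $Qy=0$, then $\sum Q_{vv}y_v=y^TQy=0$. So the diagonal of $Q$ is orthogonal to its kernel, and hence lies in its image. We give the tori of $\partial Y$ the label $0$ and obtain labels on the blocks such that
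\begin{equation}\label{wu}
\sum_{u\sim v}x_u+k_vx_v\equiv k_v\pmod2\qquad\text{for every block }v.
\end{equation}
Thus (iii) and (iv) hold at $v$, unless $x_v=0$ and $k_v$ is odd. In that case $v$ has an odd number of neighbors with label $1$.

For each such $v$ remove an open disk from $F_v$, obtaining a surface $F_v'$. To the new boundary torus of $P(F_v',k')$ attach the solid torus $P(D^2,1)$ by a flip. Its meridian meets each coordinate circle once. So the circle fibration extends over the solid torus, and the union is $P(F_v,k'\pm1)$. For a suitable even $k'$ it is therefore the original block. We put the solid torus into the class not containing $v$ and give it the label $1$. Now (iii) and (iv) hold at $v$. They also hold at the new block, whose only neighbor has label $0$. The other nodes are not affected.
\end{proof}

\section{Collapse and proofs of Theorems \ref{graph} and \ref{product}}\label{s5}

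We keep the decomposition of Proposition \ref{plumb}. For every node $v$ choose a positive integer $m_v$ that is even if and only if $x_v=1$.

\begin{proposition}\label{assembly}
For small $\ve>0$ there are immersions $f_\ve:\overline{M\setminus Y}\to\R^5$ such that $|R|$, $|\nabla^2t|$, $|t|/T$ and $\vol/(\ve T)$ are bounded independently of $\ve$. Near a torus $v$ of $\partial Y$ with adjacent block $u$ we have
\begin{equation}\label{end}
f_\ve(t,\alpha,\vt)=(t,\,e^{im_u\alpha},\,\ve e^{im_v\vt}),\qquad t\ge0,
\end{equation}
in collar coordinates.
\end{proposition}

\begin{proof}
We immerse each block $v$ by Proposition \ref{block}, with $m=m_v$, and with $p_j=m_u$ on a boundary torus leading to the node $u$. The hypotheses hold by (iii) and (iv). For the blocks in $V_+$ we compose this immersion with the isometry $(t,z,w)\mapsto(T-t,w,z)$.

Consider an edge from $v\in V_-$ to $u\in V_+$. We insert the neck (\ref{neck}) with $p=m_u$ and $q=m_v$. Near $t=0$ it is given by (\ref{end}). If $v$ is a block, this continues the collar (\ref{collar}) of $v$. Near $t=T$ the neck is
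$$(t,\ \ve e^{im_u\alpha},\ e^{im_v\vt}).$$
This continues the collar of $u$, whose coordinates $(\alpha',\vt')$ are related to those of the neck by $\alpha'=\vt$ and $\vt'=\alpha$. So the pieces define a smooth immersion of the manifold obtained by gluing with flips. The estimates follow from Proposition \ref{block} and Lemma \ref{necks}.
\end{proof}

For the converse direction we need the following consequence of Perelman's work, see \cite{And06} and \cite[Section 93]{KL08}. If $M$ is closed and orientable and $V(M)>0$, then the Yamabe invariant of $M$ equals $-6V(M)^{2/3}$.

\begin{lemma}\label{lower}
Every Riemannian metric on a closed orientable $3$-manifold $M$ satisfies $\int_M|R|^{3/2}d\vol\ge12^{3/4}V(M)$.
\end{lemma}

\begin{proof}
Assume $V(M)>0$. By H\"older's inequality
$$
-\|\scal\|_{L^{3/2}}\ \le\ \inf_{u\neq0}\frac{\int(8|\nabla u|^2+\scal\,u^2)}{\|u\|_{L^6}^2}\ \le\ -6V(M)^{2/3}.
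$$
The claim follows, since $|\scal|\le\sqrt3\,|R|$ in dimension three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
If $M$ is a graph manifold, apply Proposition \ref{assembly} with $Y=\emptyset$ and note that $\ve T\to0$. If $M$ collapses, then $V(M)=0$ by Lemma \ref{lower}, so $M$ is a graph manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $f_\ve=(t,z,w):X\to\R^5$ be given by Proposition \ref{assembly}. Let $\psi:N\to\R^{n-2}$ be the immersion of $N$, and let $\nu$ be its unit normal. Put $\rho=KT$, with $K$ independent of $\ve$ and so large that $|t|\,|d\nu|\le\rho/2$. Define
$$
\hat f_\ve(x,y)=\big(\rho\psi(y)+t(x)\nu(y),\ z(x),\ w(x)\big)\in\R^{n-2}\times\C^2 .
$$
The induced metric is the orthogonal sum of the metric of $f_\ve$ and the metric of the parallel hypersurface $\rho\psi+t\nu$. So $\hat f_\ve$ is an immersion, of volume $O(\ve T^{n-2})$.

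Identify $\R\nu(y)\times\C^2$ with $\R^5$. Then $\hat f_\ve$ and $f_\ve$ have the same normal spaces. The second fundamental form of $\hat f_\ve$ restricts on $TX$ to the second fundamental form $A$ of $f_\ve$. Its mixed part vanishes, since the mixed second derivatives $dt\otimes d\nu$ are tangent. On $TN$ it equals $B\,\partial_t^\perp$, where $B=O(1/\rho)$ is the scalar second fundamental form of the parallel hypersurface.

We have $\langle A,\partial_t^\perp\rangle=\nabla^2t$. By the Gau{\ss} equation, the curvature of $\hat f_\ve$ is therefore bounded by a constant times $|R_{f_\ve}|+|\nabla^2t|\,|B|+|B|^2$. This is bounded independently of $\ve$.
\end{proof}

\section{Immersions of the hyperbolic pieces}\label{s6}

Let $M$ be closed and oriented with $V=V(M)>0$. In this section a tensor is called \emph{controlled} if it and each of its covariant derivatives satisfy a universal bound. We first isolate a part of $M$ with bounded geometry, in the manner of J{\o}rgensen and Thurston \cite{Thu79}.

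\begin{lemma}\label{thick}
There is a submanifold $Y\subset M$ as in Section \ref{s4}, with coordinates $(\alpha,\vt)$ on its boundary tori, that has the following property. Prescribe two parities for each boundary torus. Then there are positive integers $p,q$ of these parities for each torus, and a complete metric $g$ on $\hat Y=Y\cup(\partial Y\times[0,\infty))$, such that
\begin{itemize}
\item[{\rm(a)}] $g=dt^2+p^2d\alpha^2+q^2d\vt^2$ on each end $\{t\ge-4\}$, where $\partial Y=\{t=0\}$,
\item[{\rm(b)}] the curvature is controlled, and the injectivity radius has a universal positive lower bound,
\item[{\rm(c)}] $\vol_g(Y)+\sum pq\le CV$ with a universal $C$, the sum being over the boundary tori.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a Margulis constant $\mu<1$ for hyperbolic $3$-manifolds, and consider the complete hyperbolic pieces of $M$. Points at distance at most $4$ from the $\mu$-thick part have injectivity radius bounded below by a universal constant. From every cusp, and from every Margulis tube of radius greater than $4$, remove the points at distance greater than $2$ from the thick part. In each piece also choose an embedded ball of radius $\mu/4$ centered in the thick part, and remove a fixed standard open solid torus from it. Let $Y$ be what remains. The connected sums in the prime decomposition of $M$ can be formed outside $Y$. Hence $\overline{M\setminus Y}$ is a graph manifold.

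A boundary torus coming from a cusp or a tube is flat, and its systole is bounded below. Its collar of width $1$ has the metric $dr^2+e^{2r}(dx^2+dy^2)$, or the metric $dr^2+\cosh^2r\,dx^2+\sinh^2r\,dy^2$ with $r\ge2$. In both cases it is equivalent, with universal bounds on all derivatives, to the product metric over the boundary torus.

The lattice of this torus has a basis $u_1,u_2$ whose angle lies between $\pi/3$ and $2\pi/3$. Let $(\alpha,\vt)$ be the corresponding linear coordinates, suitably oriented. Choose integers $p\in[|u_1|,|u_1|+2]$ and $q\in[|u_2|,|u_2|+2]$ of the prescribed parities. The flat metric is then universally equivalent to $p^2d\alpha^2+q^2d\vt^2$. For the standard solid tori we take a fixed collar and $p,q\in\{1,2\}$.

In each collar we interpolate to the metric in (a), and then attach a half-cylinder, whose initial segment of length $4$ we count as part of $Y$. This gives (a) and (b). For each torus, $pq$ is bounded by a universal multiple of the hyperbolic volume of its collar. The collars are disjoint, so (c) follows.
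\end{proof}

By (b), $\hat Y$ has a cover by geodesic balls of a universal radius less than $1/10$ with the following properties. The doubled balls carry controlled normal coordinates, and they can be divided into a universal number of families of pairwise disjoint balls. We fix such a cover.

Let $f_0:\hat Y\to\R^5$ be equal to $(t,e^{ip\alpha},e^{iq\vt})$ on each end $\{t\ge-3\}$. We cut it off to $0$ in $\{-4\le t\le-3\}$ and extend it by $0$. Then $df_0$ is controlled.

\begin{lemma}\label{formal}
There is a controlled, fiberwise isometric map $\Phi:T\hat Y\to\R^5$ with $\Phi=df_0$ on the ends $\{t\ge-1\}$.
\end{lemma}

\begin{proof}
Choose a spin structure on the orientable $3$-manifold $\hat Y$. Its spinor bundle has real rank $4$, and a unit spinor field determines an orthonormal frame field. On an end let $e$ be the orthonormal coordinate frame. For suitable $a,b\in\{0,1\}$, the frame obtained by rotating $e$ about $\partial_t$ through the angle $\theta=a\alpha+b\vt$ lifts to the spin structure. So it comes from a controlled unit spinor field on the end. Extend these fields by a cutoff to a controlled spinor field $\sigma$ on $\hat Y$.

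We remove the zeros of $\sigma$ by an elementary case of Donaldson's method of estimated transversality \cite{Don96}. Consider only those balls of the cover that are not contained in the ends $\{t\ge-4\}$. On such a ball $B$, radial parallel transport turns $\sigma$ into a map $B\to\R^4$ with a universal Lipschitz constant. The $\delta$-neighborhood of its image has volume at most $C\delta$ for $\delta\le1$. Hence, given $\eta\in(0,1/4]$, there is $v\in\R^4$ with $|v|\le\eta$ and
$$|\sigma-v|\ge\delta(\eta):=c\,\eta^4\quad\text{on }B,$$
where $c\in(0,1)$ is universal. We subtract from $\sigma$ the product of $v$ and a cutoff that equals $1$ on $B$ and is supported in the doubled ball.

We do this for one family of balls after the other, using $\eta_1=1/4$ and $\eta_{j+1}=\delta(\eta_j)/4$. The later steps destroy at most half of each lower bound obtained before. The resulting spinor field is controlled, its norm has a universal positive lower bound, and it is unchanged on $\{t\ge-3\}$. After normalization it defines a controlled orthonormal frame field. This is a fiberwise isometric map $\Phi:T\hat Y\to\R^3\subset\R^5$.

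It remains to modify $\Phi$ on the ends. By means of $e$ we regard it there as a map into the Stiefel manifold $\mathcal V=SO(5)/SO(2)$ of orthonormal $3$-frames in $\R^5$. On $\{t\ge-3\}$ it has the form $\gamma(\theta)$ for a fixed loop $\gamma$. Since $\mathcal V$ is simply connected, we can use a fixed contraction of $\gamma$ to pass to a constant map as $t$ runs from $-3$ to $-2$.

On the other hand, $df_0$ corresponds to $\kappa(p\alpha,q\vt)$, where $\kappa:T^2\to\mathcal V$ is an orbit of a maximal torus of $SO(5)$. Lift $\kappa$ to $SO(5)$, and multiply the lift on the right by a suitable homomorphism $T^2\to SO(2)$. This gives a lift that is trivial on $\pi_1$, and so lifts further to $Spin(5)$. As $Spin(5)$ is $2$-connected, $\kappa$ is null-homotopic. We use a fixed null-homotopy to pass from the constant map to $\kappa(p\alpha,q\vt)$ as $t$ runs from $-2$ to $-1$. The result is controlled, because $d\theta$, $p\,d\alpha$ and $q\,d\vt$ are parallel and universally bounded.
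\end{proof}

We now convert $\Phi$ into an immersion, using Nash's spirals \cite{Nas54}.

\begin{proposition}\label{immerse}
There is an immersion $f:\hat Y\to\R^5$ that agrees with $f_0$ near $\{t\ge0\}$ and satisfies $\int_Y|R_f|^{3/2}d\vol_f\le CV$, with a universal $C$.
\end{proposition}

\begin{proof}
The form $\Delta=\Phi-df_0$ is controlled, say $|\Delta|\le d$ in operator norm. It is supported in the compact set $K=\hat Y\setminus\{t>-1\}$. On each doubled ball whose inner ball meets $K$ we take the three normal coordinates $\ell$ and a multiple $\chi$ of a cutoff function. This gives a finite list of pairs $(\chi,\ell)$, with $\chi$ and $d\ell$ controlled, such that
$$
\sum\chi^2\,d\ell^2\ \ge\ (d+1)^2g\quad\text{on }K.
$$
The pairs can be divided into a universal number $L$ of families, each with disjoint supports.

We construct maps $f_1,\dots,f_L$ and write $\Phi_j=df_j+\Delta$, so that $\Phi_0=\Phi$. Let $h_j=\langle\Phi_j\cdot,\Phi_j\cdot\rangle$. Suppose that $\Phi_j$ is controlled and $h_j\ge g/2$. On the ball belonging to a pair $(\chi,\ell)$ of family $j+1$, choose controlled orthonormal fields $n_1,n_2$ orthogonal to the image of $\Phi_j$. They can be obtained by radial parallel transport in this orthogonal complement, which has rank two. On the ball we set
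$$
f_{j+1}=f_j+\omega^{-1}\chi\,\big(\sin(\omega\ell)\,n_1-\cos(\omega\ell)\,n_2\big),
$$
and outside the balls of the family we set $f_{j+1}=f_j$. Then
$$
\Phi_{j+1}=\Phi_j+\chi\big(\cos(\omega\ell)\,n_1+\sin(\omega\ell)\,n_2\big)d\ell+O(\omega^{-1}),
$$
and hence
$$
h_{j+1}=h_j+\chi^2d\ell^2+O(\omega^{-1}),
$$
with universal constants. We fix a universal $\omega=\omega_j$ such that the last error is at most $g/(2L)$. Then $\Phi_{j+1}$ is controlled. Since $h_0=g$, the inequality $h_{j+1}\ge g/2$ persists.

Let $f=f_L$. We have $h_L\ge g/2+\sum\chi^2d\ell^2$. So on $K$
$$|df(\xi)|\ge|\Phi_L(\xi)|-d\,|\xi|\ge|\xi| .$$
Outside $K$ we have $df=\Phi_L$, and so $|df(\xi)|\ge|\xi|/2$. Thus $f$ is an immersion, and its metric is universally equivalent to $g$. Since $df$ is controlled, its second fundamental form, and hence its curvature, has a universal bound. The estimate now follows from Lemma \ref{thick}(c). All modifications were supported in $\hat Y\setminus\{t\ge-1/2\}$.
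\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

The lower bound is Lemma \ref{lower}. If $V(M)=0$, the upper bound follows from Theorem \ref{graph}. So assume $V(M)>0$.

Choose $Y$ and the boundary coordinates by Lemma \ref{thick}, and apply Proposition \ref{plumb}. Let $v$ be a torus of $\partial Y$ and $u$ its adjacent block. In Lemma \ref{thick} we prescribe that $q$ is odd, and that $p$ is even exactly if $x_u=1$. We then put $m_v=q$ and $m_u=p$. This is consistent by Proposition \ref{plumb}(ii). For all other nodes we take $m=1$ or $m=2$, according to the label.

We immerse $M$ in three parts.
\begin{itemize}
\item On $Y$ we use the immersion of Proposition \ref{immerse}, translated by $-T$ along the $t$-axis.
\item To each boundary torus we attach the piece (\ref{cusp}), translated in the same way. At $t=-T$ it continues the immersion of $Y$, and near $t=0$ it has the form (\ref{end}).
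\item On $\overline{M\setminus Y}$ we use the immersion of Proposition \ref{assembly}.
\end{itemize}
This defines a smooth immersion $f_\ve:M\to\R^5$. By Proposition \ref{immerse}, Lemma \ref{necks} and Proposition \ref{assembly},
$$
I(f_\ve)\ \le\ CV(M)+C\sum pq+C_M\,\ve T ,
$$
where $C$ is universal and $C_M$ does not depend on $\ve$. By Lemma \ref{thick}(c) the second term is at most a universal multiple of $V(M)$. Letting $\ve\to0$ proves the theorem. \qed

\end{document}
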